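\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}
\newtheorem{problem}{Problem}

\title{Planar graphs are $7$-recolorable\\ in an almost linear number of steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A recoloring step changes the color of one vertex and keeps the coloring proper.
Cereceda's conjecture predicts that $O(n^2)$ steps suffice to pass between any two
$7$-colorings of a planar graph with $n$ vertices. We prove that $O(n\log^6 n)$ steps suffice.
Similar bounds hold for $5$-colorings of triangle-free planar graphs and for
$4$-colorings of planar graphs of girth at least six.
\end{abstract}

\section{Introduction}

Throughout, graphs are finite and simple, and colorings are proper. We write $N(v)$ for the set of
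neighbors of a vertex $v$. The \emph{girth} of a graph is the length of its shortest cycle, and is
infinite for forests.

A \emph{$k$-coloring} takes its colors from $\{1,\ldots,k\}$. The \emph{recoloring graph} $R_k(G)$
has the $k$-colorings of $G$ as its vertices, two of them being adjacent if they differ on exactly one
vertex of $G$. A \emph{transformation} is a walk in $R_k(G)$, and its \emph{cost} is the largest
number of times that it recolors a single vertex. A graph is \emph{$s$-degenerate} if each of its
non-empty subgraphs has a vertex of degree at most $s$.

Dyer et al.~\cite{DFFV} and Cereceda et al.~\cite{CHJ} showed that $R_k(G)$ is connected whenever $G$ is
$s$-degenerate and $k\ge s+2$. Cereceda~\cite{Cer} conjectured that its diameter is then $O(n^2)$, where
$n=|V(G)|$. In general, this would be tight, see Bonamy et al.~\cite{BJLPP}.
Bousquet and Heinrich~\cite{BH} proved the bound $O(n^{s+1})$.

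Planar graphs are $5$-degenerate, so for them the conjecture predicts a quadratic diameter for every
$k\ge 7$. For $k\ge 10$, the diameter is linear by a result of Dvo\v{r}\'ak and Feghali~\cite{DF}.
Improving a theorem of Bousquet and Perarnau~\cite{BP}, Feghali~\cite{Feg} obtained the bound
$O(n\log^{k-2}n)$ for graphs of maximum average degree at most $k-1-\varepsilon$, where $k$ and
$\varepsilon>0$ are fixed. This covers planar graphs when $k\ge 8$, but not when $k=7$.

For seven colors, Eiben and Feghali~\cite{EF} gave the bound $2^{O(\sqrt n)}$, and the best bound
that we know of is the $O(n^6)$ of~\cite{BH}. The corresponding cases for larger girth are triangle-free
planar graphs with five colors and planar graphs of girth at least six with four colors. There,
\cite{BH} gives $O(n^4)$ and $O(n^3)$, respectively, as well as $O(n^2)$ for bipartite planar graphs with five
colors. Further results and questions on planar graphs appear in Bartier et al.~\cite{BBFHMP}.
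We prove the conjecture in all three cases, with an almost linear bound:

\begin{theorem}\label{thm-main}
Let $(g,k)$ be one of $(3,7)$, $(4,5)$ and $(6,4)$, and let $G$ be a planar graph of girth at least $g$
with $n\ge 2$ vertices. Any two $k$-colorings of $G$ are joined by a transformation of cost
$O(\log^{k-1}n)$. In particular, $R_k(G)$ has diameter $O(n\log^{k-1}n)$.
\end{theorem}

The numbers of colors cannot be decreased. Give each pair of opposite vertices of the icosahedron,
the cube or the $6$-cycle its own color. In the resulting $6$-, $4$- or $3$-coloring, no vertex can be recolored.

The obstacle to Theorem~\ref{thm-main} is of the same kind. The triangular lattice has a $7$-coloring in
which no vertex can be recolored, and almost all of $G$ may consist of large pieces of this lattice.
We deal with these pieces by saving colors, in a way that resembles the idea that Dvo\v{r}\'ak, Lidick\'y and \v{S}krekovski~\cite{DLS} used
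for $5$-choosability of graphs with two crossings. They choose colors one by one along a path so that
a vertex with too many neighbors on the path loses fewer colors than it has such neighbors.
They then delete the path and apply a general list coloring theorem to the rest. Here, we recolor along paths
that enter the lattice, and leave behind pairs of vertices of the same color. A common neighbor of a pair
loses only one color. After the pairs are deleted, a list version of Feghali's theorem applies.

Such pairs are familiar from Lov\'asz's proof of Brooks' theorem~\cite{Lov}. For graphs of maximum
degree $k-1$, Feghali et al.~\cite{FJP} moved a recolorable vertex along a path, and Bousquet et
al.~\cite{BFHR} spread such vertices over the whole graph. We use both ideas. In our setting the degrees are
unbounded, and a piece of the lattice may appear only after many other vertices have been set aside.
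Planarity limits the effect that recoloring in the piece has on those vertices.

Theorem~\ref{thm-main} suggests that $\varepsilon$ may be unnecessary in Feghali's result:
\begin{problem}
Let $k\ge 4$ be fixed. Does $R_k(G)$ have diameter at most $n(\log n)^{O(1)}$ for all $n$-vertex graphs $G$ of
maximum average degree less than $k-1$?
\end{problem}

Paths show that this fails for $k=3$, see~\cite{BJLPP}. We also do not know whether the logarithmic
factors in Theorem~\ref{thm-main} are needed.

\section{Recoloring of planar graphs}

A \emph{layering} of \emph{depth} $t\ge 1$ of a graph $F$ is a partition of $V(F)$ into independent sets
$V_1,\ldots,V_t$, some of which may be empty. The \emph{parents} of $v\in V_i$ are its neighbors in
$V_{i+1}\cup\cdots\cup V_t$, and $p(v)$ is their number. A list assignment $L$ is \emph{loose} if
$|L(v)|\ge p(v)+2$ for every vertex $v$. In that case, coloring greedily from $V_t$ down to $V_1$ gives an
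$L$-coloring that avoids any one prescribed color.

The next statement is essentially due to Feghali~\cite{Feg}, and the induction on the number of colors
goes back to Bousquet and Heinrich~\cite{BH}. We include a proof of the form that we need.

\begin{theorem}\label{thm-layer}
Let $k\ge 2$, let $F$ be a graph with a layering of depth $t$, and let $L$ be a loose assignment of
subsets of $\{1,\ldots,k\}$. Any two $L$-colorings of $F$ are joined by a transformation through
$L$-colorings of cost at most $(9t)^{k-2}$.
\end{theorem}
\begin{proof}
We use induction on $k$. If $k=2$, then $F$ has no edges and the statement is clear.
Let $k\ge 3$ and $r=(9t)^{k-3}$.

Suppose first that neither coloring uses the color $k$. Going from $V_t$ down to $V_1$, put a vertex $v$ into
a set $I$ if $k\in L(v)$ and no parent of $v$ is in $I$. Then $I$ is independent, and the lists
$L(v)\setminus\{k\}$ are loose on $F-I$. Recolor $I$ by $k$, transform the coloring of $F-I$ by induction,
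and give the vertices of $I$ their final colors. The cost is at most $r+2$.

Next, we remove the color $k$ from an arbitrary $L$-coloring in $t$ stages. Suppose that the current
coloring $\varphi$ does not use $k$ on $F'=F[V_1\cup\cdots\cup V_{i-1}]$. Define an $L$-coloring $\psi$ as follows.
On $V_i\cup\cdots\cup V_t$ it agrees with $\varphi$, except that each vertex of $V_i$ colored $k$ gets another
color not used on its parents. The layers $V_{i-1},\ldots,V_1$ are then colored greedily, avoiding $k$.

For $v\in V(F')$, let $L'(v)=L(v)\setminus\varphi(N(v)\setminus V(F'))$. These lists are loose on $F'$.
Outside $F'$, the colorings $\varphi$ and $\psi$ differ only where $\varphi$ equals $k$. Hence both restrict
to $L'$-colorings of $F'$ that avoid $k$. By the first case applied to $F'$, we can change $\varphi$ to $\psi$ on
$F'$ at cost at most $r+2$. We then do so on $V_i$, recoloring each of its vertices at most once.

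We remove $k$ from both given colorings and join the results by the first case. The total cost is at most
$(2t+1)(r+2)\le 9tr$.
\end{proof}

Theorem~\ref{thm-layer} will mostly serve to make a color available:
\begin{observation}\label{obs-clear}
Let $\varphi$ be a $k$-coloring of a graph $G$ and let $X\subseteq V(G)$. Suppose that $G[X]$ has a layering
of depth $t$ such that $p(v)+|\varphi(N(v)\setminus X)|\le k-2$ for every $v\in X$. Then any given color can be
removed from any given component of $G[X]$ by a transformation of cost at most $(9t)^{k-2}$ that recolors
only vertices of this component.
\end{observation}
Indeed, the lists $\{1,\ldots,k\}\setminus\varphi(N(v)\setminus X)$ are loose, so the component has a coloring
from these lists that avoids the given color.

We derive Theorem~\ref{thm-main} from the following statement.
\begin{theorem}\label{thm-prove}
Let $g$, $k$, $G$ and $n$ be as in Theorem~\ref{thm-main}. Every $k$-coloring of $G$ can be transformed at cost
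$O(\log^{k-1}n)$ into a coloring $\varphi$ for which there exist an independent set $P$ and a layering of $G-P$
of depth $O(\log n)$ such that
\begin{equation}\label{eq-final}
p(v)+|\varphi(N(v)\cap P)|\le k-2\qquad\text{for every } v\in V(G)\setminus P.
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Given $\varphi$ and $P$ as in Theorem~\ref{thm-prove} and a color $c$, we can remove $c$ from $G-P$ by
Observation~\ref{obs-clear} and then recolor all of $P$ by $c$. This preserves~(\ref{eq-final}).

Apply Theorem~\ref{thm-prove} to two $k$-colorings $\alpha$ and $\beta$, obtaining sets $P_\alpha$ and $P_\beta$.
From $\alpha$, we reach a coloring $\alpha'$ in which $P_\alpha$ is colored by $1$. From $\beta$, we reach a coloring
in which $P_\beta$ is colored by $2$. In the latter, remove the color $1$ from $G-P_\beta$, and thus from all of $G$,
by Observation~\ref{obs-clear}. Then recolor $P_\alpha$ by $1$, and call the result $\beta'$.

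The colorings $\alpha'$ and $\beta'$ agree on $P_\alpha$. By~(\ref{eq-final}), the colors not used on the neighbors in
$P_\alpha$ form loose lists on $G-P_\alpha$, and so Theorem~\ref{thm-layer} joins $\alpha'$ to $\beta'$.
All the additional transformations have cost $O(\log^{k-2}n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-prove}]
Fix a plane drawing of $G$ and let $d=k-1$. Note that $3\le d\le 6$ and $2+2d/g=d$.
All constants in the $O$-notation are absolute. We first describe how to take $G$ apart in $O(\log n)$ rounds,
independently of its coloring.

Let $H$ be an induced subgraph of $G$ with the inherited drawing. In the following definitions, degrees,
distances and faces refer to $H$. Let $M$ be the subgraph of $H$ induced by the vertices of degree at most $d$.
A face is \emph{small} if the edges incident with it form a cycle of length $g$. A vertex $v$ of $H$ is
\begin{itemize}
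\item \emph{low} if its degree is less than $d$,
\item \emph{near} if it is joined to a low vertex by a path in $M$ of length at most $7$ (so low vertices are near),
\item \emph{flat} if its degree is $d$ and all faces incident with it are small,
\item \emph{deep} if all vertices at distance at most $4$ from $v$ are flat, and all vertices at distance at most $7$
from $v$ have degree $d$.
\end{itemize}
For a deep vertex $v$, let $B(v)$ be the set of vertices at distance at most $4$ from $v$. Its size is $O(1)$.

\begin{claim}\label{cl-euler}
If $H$ is non-empty, then it has a low vertex. There is an absolute constant $C$ such that if $H$ has $\ell$ low
vertices, then at most $C\ell$ of its vertices are not deep.
\end{claim}
\begin{proof}
If $H$ is a forest, then at least a third of its vertices have degree at most two, and these are low.
Otherwise, every face $f$ has length $|f|\ge g$, with equality exactly when $f$ is small.
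If $q$ is the number of faces, then Euler's formula gives
\[
\sum_v(\deg v-d)+\frac dg\sum_f(|f|-g)=d\,\bigl(|E(H)|-|V(H)|-q\bigr)<0.
\]
Only low vertices contribute negative terms, each at least $-6$. Hence $\ell\ge 1$, and
\[
\sum_{\deg v>d}(\deg v-d)\le 6\ell,\qquad \sum_f(|f|-g)\le 12\ell.
\]
We have $\deg v\le 7(\deg v-d)$ if $\deg v>d$, and $|f|\le 7(|f|-g)$ if $|f|>g$. Therefore, both the number of
non-flat vertices and the sum of their degrees are $O(\ell)$. A vertex that is not deep is joined to a non-flat vertex
by a path of length at most $7$ whose other vertices are flat. Flat vertices have degree at most six, so there are
$O(\ell)$ such paths.
\end{proof}

\begin{claim}\label{cl-local}
Let $x$ and $y$ be distinct non-adjacent neighbors of a deep vertex $z$ in $H$. Every neighbor of $x$ or $y$ in $H$
is joined to a common neighbor of $x$ and $y$ by a path in $H[B(z)]-\{x,y\}$.
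\end{claim}
\begin{proof}
By symmetry, it suffices to consider the neighbors $w_1,\ldots,w_d$ of $x$, listed in their cyclic order.
One of them is $z$. Let $Q_i$ be the path from $w_i$ to $w_{i+1}$ obtained by deleting $x$ from the cycle bounding
the face between $xw_i$ and $xw_{i+1}$. These paths lie in $B(z)$. If at most one of them contains $y$, then the
others join each $w_i$ to $z$, and we are done. When $g=3$, none of them contains $y$.

Let $g=6$ and suppose that $y$ lies on $Q_i$. It is not an end of $Q_i$. It is not the middle vertex either, since
$H$ has no closed walk of length five. Thus $y$ is next to an end of $Q_i$, and this end is $z$, since $H$ has no
$4$-cycle. As $z$ has degree three, only one face has the path $xzy$ on its boundary. So at most one of the paths
contains $y$.

Finally, let $g=4$. If $y$ lies on $Q_i$, then both ends of $Q_i$ are common neighbors of $x$ and $y$. Hence, following
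the closed walk $Q_1\ldots Q_d$ from any $w_j$, we reach a common neighbor without passing through $y$.
\end{proof}

A \emph{region} is a component of the subgraph of $H$ induced by the flat vertices. It is \emph{open} if it contains a
near vertex, and \emph{closed} otherwise. Among the deep vertices that lie in open regions and are not near, fix a
maximal set of vertices at pairwise distance at least $9$, and call them \emph{centers}. The sets $B(z)$ for
distinct centers $z$ are disjoint, and each of them lies in one region.

Let $D(H)$ consist of all near vertices and all vertices joined to a center by a path of length at most $8$
formed by flat vertices. Then $D(H)\subseteq V(M)$, it is disjoint from the closed regions, and it contains $B(z)$ for every
center $z$. It also contains every deep vertex $v$ of an open region. Indeed, if $v$ is not near, then it is at distance at
most $8$ from a center $z$, and a shortest path between them lies in $B(v)\cup B(z)$.

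Let $H_0=G$ and $H_{i+1}=H_i-D(H_i)$ for $i\ge 0$.

\begin{claim}\label{cl-depth}
The graph $H_i$ is empty for some $i=O(\log n)$.
\end{claim}
\begin{proof}
Let $W_i$ be the set of vertices of $H_i$ that are neither deep nor near in $H_i$. Consider a vertex
$v\in V(H_{i+1})\setminus W_i$. It is a deep vertex of a closed region of $H_i$. Its neighbors in $H_i$ lie in the same
region, and thus $v$ still has degree $d$ in $H_{i+1}$.

Suppose that the distance from $v$ to $D(H_i)$ in $H_i$ is greater than $8$. The cycles bounding the faces at the
vertices of $B(v)$ lie within distance $7$ from $v$, so $v$ remains deep in $H_{i+1}$. Otherwise, consider a shortest path
from $v$ to $D(H_i)$. All its vertices but the last have degree $d$ in $H_i$, and the penultimate one is low
in $H_{i+1}$. Hence $v$ is near in $H_{i+1}$. In both cases, $v\notin W_{i+1}$.

Consequently, $W_{i+1}\subseteq W_i$, and all low vertices of $H_{i+1}$ belong to $W_i\setminus W_{i+1}$.
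Claim~\ref{cl-euler} gives $|W_{i+1}|\le C(|W_i|-|W_{i+1}|)$, that is, $|W_{i+1}|\le\frac{C}{C+1}|W_i|$.
Therefore $W_i=\emptyset$ for some $i=O(\log n)$. Then $H_{i+1}$ has no low vertex, and so it is empty.
\end{proof}

We now turn to the colorings. At the start of round $i$, the vertex set of $G$ is partitioned into $V(H)$, $X$ and $P$,
where $H=H_i$. We maintain a layering of $G[X]$ such that the following holds for the current coloring $\varphi$.
\begin{itemize}
\item[(A)] The set $P$ is independent and has no neighbor in $H$.
\item[(B)] Every $v\in X$ satisfies $p(v)+|N(v)\cap V(H)|+|\varphi(N(v)\cap P)|\le k-2$.
\end{itemize}
Initially, $X=P=\emptyset$. Each round will distribute $D(H)$ between $X$ and $P$ and add $O(1)$ layers,
so the depth stays at most some $t=O(\log n)$. A vertex is never recolored after it joins $P$. Hence (B), and with it the
assumption of Observation~\ref{obs-clear}, stays valid during the round.

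A \emph{move} chooses a color $c$ and an independent set $U\subseteq V(H)$ that has no neighbor of color $c$ in $H$,
and recolors $U$ by $c$. To carry out a move in $G$, we first use Observation~\ref{obs-clear} to remove $c$ from the
components of $G[X]$ that have a neighbor in $U$. By (A), the vertices of $U$ can then be recolored one by one.
The cost on those components is $O(t^{k-2})$, and the other components are not touched.

\begin{claim}\label{cl-six}
Each component of $G[X]$ is adjacent to at most six flat vertices of $H$.
\end{claim}
\begin{proof}
The component is drawn in one face of $H$, and all its neighbors in $H$ are incident with this face. If one of them is
flat, then the face is small, and thus it is incident with only $g\le 6$ non-isolated vertices of $H$.
\end{proof}

A vertex $v$ of $H$ is \emph{free} if some color appears neither on $v$ nor on its neighbors in $H$.
A free vertex can be recolored by a move. Low vertices are always free. A vertex of degree $d$ is free if and only if two of
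its neighbors in $H$ have the same color.

Suppose that $uv$ is an edge of $M$ and $u$ is free. If $v$ is not free, then $u$ is the only vertex of its color in the
closed neighborhood of $v$ in $H$, and recoloring $u$ makes $v$ free. To \emph{advance} from $u$ to $v$ means to recolor $u$ if $v$
is not free, and to do nothing otherwise. By advancing along a path in $M$ whose first vertex is free, we make
its last vertex free. The last vertex is not recolored, and every other vertex is recolored at most once.

\begin{claim}\label{cl-pins}
At cost $O(t^{k-2})$, and without recoloring $P$, we can reach a coloring in which every center $z$ has two distinct
neighbors $x_z$ and $y_z$ in $H$ of the same color.
\end{claim}
\begin{proof}
The vertices $x_z$ and $y_z$ are chosen in the course of the procedure. From that moment, we call them \emph{pins} and do not
recolor them. Pins are pairwise non-adjacent, as the two pins of one center have the same color and distinct centers
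are at distance at least $9$. No center is a pin.

We first describe how to \emph{process} a region $K$ that has no pins yet and contains a free vertex $w_0$.
Let $w_0w_1\ldots w_m$ be a walk around a spanning tree of $K$. It visits each vertex of $K$ at least once and at most
seven times. We follow the walk, ensuring that upon arrival, $w_j$ is a pin or is free. If $w_j$ is a center $z$ without
pins, then it is free, and we choose two of its neighbors of the same color as $x_z$ and $y_z$. We then continue as follows.
\begin{itemize}
\item If $w_{j+1}$ is a pin, we do nothing.
\item If neither $w_j$ nor $w_{j+1}$ is a pin, we advance from $w_j$ to $w_{j+1}$.
\item If $w_j$ is a pin of a center $z$, then Claim~\ref{cl-local} gives a path in $H[B(z)]-\{x_z,y_z\}$ from a common
neighbor of $x_z$ and $y_z$ to $w_{j+1}$. This path contains no pin and its first vertex is free. We advance along it.
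\end{itemize}
In the end, all centers in $K$ have their pins. Only vertices of $K$ are recolored in $H$. The last case occurs at most $14$
times for each center, and the sets $B(z)$ are disjoint, so each vertex of $K$ is recolored at most $21$ times.

It remains to supply the free vertices $w_0$. For every open region $K$, choose a path $Q_K$ in $M$ of length at most $7$
from a low vertex to a vertex $q_K$ of $K$. If $Q_K$ and $Q_{K'}$ intersect or are joined by an edge, then the distance between
$q_K$ and $q_{K'}$ in $M$ is at most $15$. The vertices $q_K$ are distinct and $M$ has maximum degree at most six. Hence we can
divide the open regions into $O(1)$ batches so that the paths of each batch are disjoint and pairwise non-adjacent.

We handle the batches in turn. For a batch, we advance along all its paths simultaneously, one edge at a time.
The paths do not influence each other, and the vertices recolored at the same time form an independent set. Grouping them
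by their new color, we need at most $7k$ moves. These vertices are at distance at most $6$ in $M$ from low vertices.
Since centers are not near, none of them is a pin.

Now $q_K$ is free for every region $K$ of the batch, and we process these regions one after another.
There are no edges between distinct regions, so each $q_K$ stays free until its turn comes.

Advancing along the paths $Q_K$ takes $O(1)$ moves in total. All other moves recolor a single flat vertex.
By Claim~\ref{cl-six}, at most $6\cdot 21$ of them affect any given component of $G[X]$.
Thus every vertex of $X$ is recolored $O(t^{k-2})$ times, and every vertex of $H$ is recolored $O(1)$ times.
\end{proof}

Let $P'$ be the set of pins from Claim~\ref{cl-pins}, and let $Y=D(H)\setminus P'$. A \emph{source} is a low vertex of $H$ or a
common neighbor in $H$ of the two pins of a center. All sources belong to $Y$, and every center is a source.

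\begin{claim}\label{cl-source}
Every vertex of $Y$ is at distance $O(1)$ from a source in $H[Y]$.
\end{claim}
\begin{proof}
By the definition of $D(H)$, each $v\in Y$ is joined to a low vertex or a center by a path of length at most $8$
in $H[D(H)]$. If this path contains no pin, we are done. Otherwise, follow it from $v$ to the vertex just before its first pin,
say a pin of $z$. By Claim~\ref{cl-local}, we can continue to a source within the set $B(z)\setminus\{x_z,y_z\}\subseteq Y$,
whose size is $O(1)$.
\end{proof}

Partition $Y$ according to the distance from the set of sources in $H[Y]$. Since $H[Y]$ has maximum degree at most six, each
part splits into seven independent sets. Append these $O(1)$ sets to the layering of $G[X]$ in the order of increasing
distance. We finish the round by replacing $X$ by $X\cup Y$, $P$ by $P\cup P'$, and $H=H_i$ by $H_{i+1}$.

The set $P'$ is independent. It has no neighbors in the old set $P$ by (A), and all its neighbors in $H_i$ lie in $D(H_i)$.
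Hence (A) is preserved.

Let us verify (B). For an old vertex of $X$, some neighbors in $H_i$ have become parents or members of $P$, and the left-hand
side does not increase. Consider a vertex $v\in Y$. It has no neighbor in the old set $P$ and no parent in the old set $X$.
Thus only its neighbors in $H_i$ contribute to the left-hand side, each by at most one. If $v$ is low in $H_i$, then there are
at most $d-1$ of them. Otherwise there are exactly $d$. In this case, either $v$ is a source and two of them are pins of the
same color, which together contribute at most one, or one of them is closer to a source, lies in an earlier layer, and contributes nothing.
So the left-hand side is at most $d-1=k-2$.

By Claim~\ref{cl-depth}, the graph $H$ is empty after $O(\log n)$ rounds. Then $X=V(G)\setminus P$, and (B) is
the condition~(\ref{eq-final}). The layering has depth $t=O(\log n)$, and by Claim~\ref{cl-pins}, the total cost is
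$O(t^{k-2}\log n)=O(\log^{k-1}n)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBFHMP}
{\sc V.~Bartier, N.~Bousquet, C.~Feghali, M.~Heinrich, B.~Moore, and T.~Pierron},
{\em Recoloring planar graphs of girth at least five}, SIAM Journal on Discrete Mathematics, 37 (2023), pp.~332--350.

\bibitem{BJLPP}
{\sc M.~Bonamy, M.~Johnson, I.~Lignos, V.~Patel, and D.~Paulusma},
{\em Reconfiguration graphs for vertex colourings of chordal and chordal bipartite graphs},
Journal of Combinatorial Optimization, 27 (2014), pp.~132--143.

\bibitem{BFHR}
{\sc N.~Bousquet, L.~Feuilloley, M.~Heinrich, and M.~Rabie},
{\em Short and local transformations between $(\Delta+1)$-colorings}, arXiv:2203.08885.

\bibitem{BH}
{\sc N.~Bousquet and M.~Heinrich}, {\em A polynomial version of Cereceda's conjecture},
Journal of Combinatorial Theory, Series B, 155 (2022), pp.~1--16.

\bibitem{BP}
{\sc N.~Bousquet and G.~Perarnau}, {\em Fast recoloring of sparse graphs},
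European Journal of Combinatorics, 52 (2016), pp.~1--11.

\bibitem{Cer}
{\sc L.~Cereceda}, {\em Mixing graph colourings}, PhD thesis, London School of Economics, 2007.

\bibitem{CHJ}
{\sc L.~Cereceda, J.~van den Heuvel, and M.~Johnson}, {\em Connectedness of the graph of vertex-colourings},
Discrete Mathematics, 308 (2008), pp.~913--919.

\bibitem{DF}
{\sc Z.~Dvo\v{r}\'ak and C.~Feghali}, {\em A Thomassen-type method for planar graph recoloring},
European Journal of Combinatorics, 95 (2021), 103319.

\bibitem{DLS}
{\sc Z.~Dvo\v{r}\'ak, B.~Lidick\'y, and R.~\v{S}krekovski}, {\em Graphs with two crossings are $5$-choosable},
SIAM Journal on Discrete Mathematics, 25 (2011), pp.~1746--1753.

\bibitem{DFFV}
{\sc M.~Dyer, A.~D. Flaxman, A.~M. Frieze, and E.~Vigoda},
{\em Randomly coloring sparse random graphs with fewer colors than the maximum degree},
Random Structures \& Algorithms, 29 (2006), pp.~450--465.

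\bibitem{EF}
{\sc E.~Eiben and C.~Feghali}, {\em Toward Cereceda's conjecture for planar graphs},
Journal of Graph Theory, 94 (2020), pp.~267--277.

\bibitem{Feg}
{\sc C.~Feghali}, {\em Reconfiguring colorings of graphs with bounded maximum average degree},
Journal of Combinatorial Theory, Series B, 147 (2021), pp.~133--138.

\bibitem{FJP}
{\sc C.~Feghali, M.~Johnson, and D.~Paulusma},
{\em A reconfigurations analogue of Brooks' theorem and its consequences},
Journal of Graph Theory, 83 (2016), pp.~340--358.

\bibitem{Lov}
{\sc L.~Lov\'asz}, {\em Three short proofs in graph theory},
Journal of Combinatorial Theory, Series B, 19 (1975), pp.~269--271.

\end{thebibliography}

\end{document}
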